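\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Dedekind's Problem and the Splitting of Maximal Antichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\clA}{\overline{\mathcal{A}}}
\newcommand{\ABM}{\mathrm{ABM}}

\begin{document}
\maketitle

\begin{abstract}
Dedekind's problem asks for the number of monotone Boolean functions of $n$ variables. The boundary of such a function consists of its minimal true sets and its maximal false sets, and the functions whose boundary is an antichain correspond to the splits of maximal antichains in the hypercube. Boros, Erd\H{o}s and Tur\'an recently determined the logarithm of the number of these functions up to a factor of $1+o(1)$.

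In this paper we find the asymptotics of the number itself. It is $(1+o(1))2^{\binom{n}{\lfloor n/2\rfloor}}$ when $n$ is even, and twice this when $n$ is odd. We also determine the second-order term, which is smaller by a factor of $2^{-n^2/8+O(n)}$, and show that almost every such function can be recovered from its values on one middle level.
\end{abstract}

\section{Introduction} \label{sec:intro}

A monotone Boolean function labels each subset of $[n]$ true or false, in such a way that supersets of true sets are true. Its \emph{boundary} is the family of all its minimal true sets and maximal false sets. Following Boros, Erd\H{o}s and Tur\'an \cite{bet}, we call the function \emph{ABM}, for antichain boundary monotone, if its boundary is an antichain. Equivalently, no maximal false set is contained in a minimal true set. The function $x_1$ has this property, while the majority function does not.

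How many ABM functions are there? We write $\ABM(n)$ for this number, and obtain an asymptotic formula for it. Unlike \cite{bet}, we count the two constant functions, which has no effect on our estimates.

\subsection{Background}

The problem of determining $M(n)$, the number of all monotone functions, goes back to Dedekind in 1897. Let $N=\binom{n}{\lfloor n/2\rfloor}$. A middle level may be labelled arbitrarily, so $M(n)\ge 2^N$, and Kleitman \cite{kleitman} proved that $\log_2 M(n)=(1+o(1))N$. An asymptotic formula for $M(n)$ was later found by Korshunov \cite{korshunov}. It shows that
\[ M(n)=2^N\exp\left(\Theta\left(2^{n/2}/\sqrt n\right)\right), \]
where the second factor accounts for scattered false sets above the middle level and true sets below it. Sapozhenko \cite{sap87,sap89} gave another proof using what are now called graph containers. Jenssen, Malekshahian and Park \cite{jmp} refined the formula by combining his method with the cluster expansion.

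ABM functions arise from a different line of work. A \emph{split} of a maximal antichain is a partition of it into families $\cB$ and $\cC$ such that every subset of $[n]$ contains a member of $\cB$ or is contained in a member of $\cC$. Ahlswede, P.~L.~Erd\H{o}s and N.~Graham \cite{aeg} proved that every maximal antichain in the hypercube has a split. Taking $\cB$ to be the minimal true sets and $\cC$ the maximal false sets identifies splits with ABM functions. Thus $\ABM(n)$ is the total number of splits of all maximal antichains.

Ilinca and Kahn \cite{ik} showed that there are $2^{(1/2+o(1))N}$ maximal antichains, so $\ABM(n)$ lies between this quantity and $M(n)$. Boros, Erd\H{o}s and Tur\'an \cite{bet} proved the analogue of Kleitman's theorem, namely that $\log_2\ABM(n)=(1+o(1))N$. They did so by showing that almost every monotone function becomes ABM after at most $4\cdot2^{n/2}$ of its values are changed. This locates $\ABM(n)$ within a factor of $2^{O(n2^{n/2})}$, and leaves open the analogue of Korshunov's theorem.

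\subsection{Our results}

We settle this problem, and also find the second term of the formula. Throughout the paper we let $k=\lfloor n/2\rfloor$ and
\[ \omega_n=(k+2)\binom{n}{k+2}2^{-\binom{k+2}{2}}=2^{-n^2/8+O(n)}. \]
We write $c_n$ for the number of middle levels, so $c_n=1$ if $n$ is even and $c_n=2$ if $n$ is odd.

\begin{THM} \label{thm:main}
As $n\to\infty$, we have $\ABM(n)=\big(c_n+(2+o(1))\,\omega_n\big)\,2^N$.
\end{THM}

In particular, the large correction factor in Korshunov's formula is absent. The reason is that a typical ABM function has no freedom outside one middle level. Given a labelling of a middle level, call a larger set true exactly when it contains a true middle set, and call a smaller set false exactly when it is contained in a false middle set. We say that a function obtained in this way is \emph{canonical}.

\begin{THM} \label{thm:structure}
Every canonical function is ABM, and the proportion of ABM functions that are not canonical is $(2/c_n+o(1))\,\omega_n$.
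\end{THM}

ABM functions turn out to be a doubly exponentially small fraction of all monotone functions, so our upper bound cannot be read off from a description of almost all monotone functions. As in \cite{korshunov,sap89,jmp}, we decompose the false sets above the middle into connected pieces and assign each piece a weight. The new observation is that for an ABM function one need only record the pieces that completely surround a true set. These have very small total weight, and all other pieces can be recovered from them and the middle level.

\subsection{Outline and notation}

Section \ref{sec:lower} gives the constructions for the lower bound. In Section \ref{sec:stacks} we define the connected pieces and count them, and in Section \ref{sec:upper} we prove the upper bound and deduce both theorems. Some questions are collected in Section \ref{sec:conclusion}. A container lemma used in Section \ref{sec:stacks} is proved in Appendix \ref{app:containers}.

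We always assume that $n$ is sufficiently large. We write $\binom{Z}{j}$ for the family of $j$-subsets of $Z$, and abbreviate $X\cup\{i\}$ and $X\setminus\{i\}$ to $X+i$ and $X-i$. For $\cA\subseteq\binom{[n]}{j}$, the \emph{shadow} $\partial\cA$ is the family of $(j-1)$-sets contained in a member of $\cA$. The \emph{closure} $\clA$ is the family of $j$-sets all of whose $(j-1)$-subsets lie in $\partial\cA$, so $\cA\subseteq\clA$ and $\partial\clA=\partial\cA$.

The \emph{dual} of a monotone function $f$ is the function $f^*$ for which $X$ is true if and only if $[n]\setminus X$ is false for $f$. The minimal true sets of $f^*$ are the complements of the maximal false sets of $f$, and so duality preserves the ABM property.

We use two standard facts. The first is Lov\'asz's form \cite{lovasz} of the Kruskal--Katona theorem: if $\cA$ is a family of $j$-sets and $|\cA|=\binom{x}{j}$ for a real $x\ge j$, then $|\partial\cA|\ge\binom{x}{j-1}$. The second is that in a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, a given vertex lies in at most $(e\Delta)^a$ connected vertex sets of size $a$ (see \cite{bckl}).

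\section{Constructing ABM functions} \label{sec:lower}

The canonical functions supply the main term in Theorem \ref{thm:main}. The second term comes from canonical functions to which one minimal true set has been added, and from their duals.

\begin{PROP} \label{prop:lower}
There are $(c_n-o(\omega_n))2^N$ canonical functions, and all of them are ABM. There are at least $(2-o(1))\omega_n2^N$ further ABM functions.
\end{PROP}

\begin{proof}
For a labelling $\chi$ of $\binom{[n]}{k}$, let $f_\chi$ be the corresponding canonical function. It is monotone, its minimal true sets have size at most $k$, and its maximal false sets have size at least $k$. Hence it is ABM. When $n$ is even, these $2^N$ functions are all the canonical functions. When $n$ is odd, those coming from level $k+1$ are their duals.

\medskip

Call a pair $(\chi,Y)$, where $|Y|=k+1$, \emph{admissible} if there is a $(k+2)$-set $Z\supset Y$ all of whose $k$-subsets are false under $\chi$. Let $f_{\chi,Y}$ be obtained from $f_\chi$ by making $Y$ and all its supersets true. Then $Y$ is the unique minimal true set of size greater than $k$, so different pairs give different functions. The maximal false sets still have size at least $k$. Thus the only way for $f_{\chi,Y}$ not to be ABM is for some $Y-i$, with $i\in Y$, to be a maximal false set. This does not happen, since $Z-i$ is false.

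To count admissible pairs, fix $Y$ and choose $\chi$ uniformly at random. Put $g_0=\binom{k+2}{2}$. Each of the $n-k-1$ candidates for $Z$ succeeds with probability $2^{-g_0}$, and any two succeed together with probability $2^{-2g_0+k+1}$. By inclusion-exclusion, $(\chi,Y)$ is admissible with probability $(1-o(1))(n-k-1)2^{-g_0}$. Since $(n-k-1)\binom{n}{k+1}=(k+2)\binom{n}{k+2}$, there are $(1-o(1))\omega_n2^N$ functions $f_{\chi,Y}$.

Suppose $n$ is even. Each $f_{\chi,Y}$ has a minimal true set above the middle and no maximal false set below it. The opposite holds for its dual, and a canonical function has neither. The three classes are therefore disjoint, and the proposition follows.

\medskip

Now suppose $n$ is odd. Let $\cC$ be the class of all the functions $f_\chi$ and $f_{\chi,Y}$, and let $\cC^*$ be the class of their duals. It suffices to show that $|\cC\cap\cC^*|=o(\omega_n2^N)$. Every function in $\cC^*$ has at most one maximal false set of size $k$.

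Call a $k$-set $X$ \emph{isolated} if it is false under $\chi$ and each of its $(k+1)$-supersets contains a true $k$-set. An isolated set is a maximal false set of $f_\chi$ and of every $f_{\chi,Y}$. For random $\chi$, a given $X$ is isolated with probability at least $\frac12(1-n2^{-k})\ge\frac13$, and this event depends only on the labels of the $k$-sets $X'$ with $|X\setminus X'|\le1$. We can greedily choose $m\ge N/n^4$ sets of size $k$, any two of which satisfy $|X\setminus X'|\ge3$. The corresponding events are independent, so the probability that at most one occurs is at most $m(2/3)^{m-1}\le2^{-n^3}$. Each $\chi$ gives at most $2^n$ members of $\cC$, and hence $|\cC\cap\cC^*|\le2^{N+n-n^3}$.
\end{proof}

\section{Counting stacks} \label{sec:stacks}

We next describe the possible families of false sets above the middle. Let $n/2<j\le n$. A \emph{$j$-stack} is a family $\cP$ of subsets of $[n]$, each of size at least $j$, that is closed under taking subsets of size at least $j$. Its \emph{base} is $\cA=\cP\cap\binom{[n]}{j}$, its \emph{shadow} is $\partial\cA$, and its \emph{weight} is
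\[ w(\cP)=2^{-|\partial\cA|}. \]

Two $j$-sets $Y$ and $Y'$ are \emph{close} if $|Y\setminus Y'|\le2$. Each $j$-set is close to at most $n^4/16$ others. A stack is \emph{connected} if its base is nonempty and connected under closeness. The $j$-subsets of any member of a stack lie in a single component of the base, so every stack is partitioned into connected stacks, which we call its \emph{components}. Their shadows are pairwise disjoint, and so the weight of a stack is the product of the weights of its components.

Finally, a stack with base $\cA$ is \emph{expanding} if $|\partial\cA|\ge(1+1/n)|\clA|$. The following lemma, applied to $\clA$, shows that this can only fail when $n=2j-1$ and $|\clA|>N/2$.

\begin{LEMMA} \label{lem:shadows}
Let $j>n/2$ and $\cA\subseteq\binom{[n]}{j}$. Then $|\partial\cA|\ge|\cA|$, and the following hold.
\begin{enumerate}
\item[(a)] If $2j\ge n+2$ or $|\cA|\le N/2$, then $|\partial\cA|\ge(1+1/n)|\cA|$.
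\item[(b)] If $|\partial\cA|\le n^6$, then $|\cA|\le14|\partial\cA|/n$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
We may assume $\cA$ is nonempty. Every maximal chain that meets $\cA$ also meets $\partial\cA$, which gives the local LYM inequality $|\partial\cA|\ge\frac{j}{n-j+1}|\cA|$. This proves the first claim, and also proves (a) when $2j\ge n+2$.

For the rest, write $|\cA|=\binom{x}{j}$ with $x\ge j$, so that
\[ |\partial\cA|\ge\binom{x}{j-1}=\frac{j}{x-j+1}|\cA|. \]
If $n=2j-1$, then $\binom{n-1/2}{j}=N\prod_{i=j}^{n}\left(1-\frac1{2i}\right)\ge N/2$. Thus $|\cA|\le N/2$ implies $x\le n-\frac12$, and the ratio above is at least $j/(j-\frac12)=1+1/n$. In (b) we must have $x<j+6$, because $\binom{j+6}{j-1}>n^6$. The ratio is then at least $j/7\ge n/14$.
\end{proof}

Stacks with small shadows can be counted directly. For those with large shadows we use the following lemma. Its proof, which adapts Sapozhenko's container argument, is given in Appendix \ref{app:containers}.

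\begin{LEMMA} \label{lem:containers}
Let $n/2<j\le n$. Suppose that for every $\cS\subseteq\binom{[n]}{j}$ there are at most $2^{(1+n^{-3})|\cS|}$ $j$-stacks with base contained in $\cS$. Then for every $g>n^6$ there are at most $2^{g-g/n^2}$ connected expanding $j$-stacks whose shadow has size $g$.
\end{LEMMA}

The conclusion of this lemma at one level will give us its hypothesis at the level below.

\begin{PROP} \label{prop:stacks}
The following hold for all $n/2<j\le n$.
\begin{enumerate}
\item[(i)] For every $\cS\subseteq\binom{[n]}{j}$, there are at most $2^{(1+n^{-3})|\cS|}$ $j$-stacks with base contained in $\cS$.
\item[(ii)] If $g\le n^6$, then a given $j$-set lies in at most $n^{60g/n}$ connected $j$-stacks whose shadow has size $g$.
\item[(iii)] If $g>n^6$, then there are at most $2^{g-g/n^2}$ connected expanding $j$-stacks whose shadow has size $g$.
\end{enumerate}
\end{PROP}

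\begin{proof}
We first show that, for a fixed $j$, part (i) implies the other two. Part (iii) follows from Lemma \ref{lem:containers}. For (ii), we may assume $g\ge j$, and by Lemma \ref{lem:shadows}(b) the base has size $a\le14g/n$. There are at most $(en^4/16)^a$ connected bases of size $a$ containing the given set. By (i), each is the base of at most $4^a$ stacks. The total is at most $\sum_{a\le14g/n}n^{4a}\le n^{60g/n}$.

\medskip

We now prove (i) by downward induction on $j$, the case $j=n$ being trivial. A $j$-stack with base in $\cS$ consists of a $(j+1)$-stack $\cQ$ whose shadow lies in $\cS$, together with a subfamily of $\cS$ containing that shadow. Splitting $\cQ$ into components, we see that the number of such stacks is
\[ 2^{|\cS|}\sum_{\cQ}w(\cQ)\le2^{|\cS|}\exp\Bigg(\sum_{\cQ\text{ connected}}w(\cQ)\Bigg), \]
where both sums are restricted to stacks with shadow in $\cS$. Every $(j+1)$-stack is expanding, by Lemma \ref{lem:shadows}(a). Hence, by (ii) and (iii) for $j+1$, the connected stacks containing a given $(j+1)$-set have total weight at most
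\[ \sum_{n/2<g\le n^6}n^{60g/n}2^{-g}+\sum_{g>n^6}2^{-g/n^2}\le2^{-n/5}. \]
At most $n|\cS|$ sets of size $j+1$ contain a member of $\cS$. Since $\exp(n|\cS|2^{-n/5})\le2^{|\cS|/n^3}$, part (i) follows.
\end{proof}

\section{Counting ABM functions} \label{sec:upper}

A \emph{hole} of a $j$-stack $\cP$ is a set $Y\notin\cP$ with $|Y|\ge j$ such that, for every $i\in Y$, the set $Y-i$ is properly contained in a member of $\cP$. That member cannot contain $i$, since otherwise $Y$ would be in $\cP$. Hence for every $i\in Y$ there is some $c(i)\notin Y$ with
\begin{equation} \label{eq:hole}
Y-i+c(i)\in\cP.
\end{equation}
The ABM property enters the upper bound only through the next lemma.

\begin{LEMMA} \label{lem:recover}
Let $f$ be an ABM function, let $j>n/2$, and let $\cP$ be the $j$-stack of its false sets of size at least $j$. The values of $f$ on sets of size at least $j$ are determined by its values on level $j-1$, together with those components of $\cP$ that have a hole.
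\end{LEMMA}

\begin{proof}
Every hole of $\cP$ is a minimal true set. Conversely, let $Y$ be a minimal true set with $|Y|\ge j$. Each $Y-i$ is false, and it is not a maximal false set because $f$ is ABM. Thus $Y$ is a hole. It follows that a set of size at least $j$ is true if and only if it contains a true $(j-1)$-set or a hole of $\cP$.

It remains to check that the holes of $\cP$ are exactly the holes of its components. Let $Y$ be a hole of $\cP$. If $|Y|=j$, the sets in \eqref{eq:hole} are pairwise close. If $|Y|>j$, then all the $j$-subsets of $Y$ belong to one component of $\cP$, and each set in \eqref{eq:hole} contains one of them. In both cases the sets in \eqref{eq:hole} lie in a single component, and $Y$ is a hole of that component.

Now let $Y$ be a hole of a component $\cQ$. Either $Y$ is a $j$-set close to a member of $\cQ$, or all its $j$-subsets lie in $\cQ$. In neither case can $Y$ belong to another component, so $Y$ is a hole of $\cP$.
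\end{proof}

\subsection{Counting stacks with holes}

Let $W_j$ be the total weight of the connected expanding $j$-stacks that have a hole. The simplest examples are the stacks $\binom{Z}{j}\setminus\{Y\}$, where $|Z|=j+1$ and $Y\in\binom{Z}{j}$. We show that they carry almost all of the weight.

\begin{PROP} \label{prop:holes}
For $j\in\{k+1,k+2\}$ we have
\[ W_j=(1+o(1))(j+1)\binom{n}{j+1}2^{-\binom{j+1}{2}}. \]
In particular, $W_{k+1}=(1+o(1))\omega_n$ and $W_{k+2}=o(\omega_n)$.
\end{PROP}

\begin{proof}
Put $g_0=\binom{j+1}{2}$. There are $(j+1)\binom{n}{j+1}$ of the examples above. Each is connected and expanding, has $Y$ as a hole, and has weight $2^{-g_0}$. We must show that the remaining stacks are negligible.

By Proposition \ref{prop:stacks}, the connected expanding stacks whose shadow has size at least $g_0+n^{3/2}$ have total weight at most
\[ 2^n\sum_{g\ge g_0+n^{3/2}}n^{60g/n}2^{-g}+\sum_{g>n^6}2^{-g/n^2}\le2^{-g_0-n^{3/2}+O(n\log n)}. \]
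We may therefore consider a connected stack $\cP$ with a hole $Y$, whose base $\cA$ satisfies $g=|\partial\cA|<g_0+n^{3/2}$.

\medskip

If $|Y|>j$, then by \eqref{eq:hole} the stack contains two different $(j+1)$-sets. These have at most $j$ common subsets of size $j-1$, so $g\ge2g_0-j$, a contradiction. Hence $|Y|=j$.

Regard the function $c$ in \eqref{eq:hole} as a colouring of $Y$. Suppose its most frequent colour $c_0$ is used $j-r$ times, so that at least $rj/2$ pairs in $Y$ receive different colours. The shadow $\partial\cA$ contains the $j$ sets $Y-i$. For every pair $\{i,i'\}\subseteq Y$ it also contains $Y-i-i'+c(i)$ and $Y-i-i'+c(i')$. Thus $g\ge g_0+rj/2$, and so $r<4\sqrt n$.

Let $Z=Y+c_0$, and let $s\ge r$ be the number of sets in $\cA$ that are not contained in $Z$. All but at most $\binom r2$ of the $(j-1)$-subsets of $Z$ lie in $\partial\cA$. A $j$-set not contained in $Z$ has at least $j-1$ subsets of size $j-1$ that are not contained in $Z$, and two $j$-sets share at most one subset of size $j-1$. Using $u=\min\{s,\lfloor j/2\rfloor\}\ge r$ of these $s$ sets, we obtain
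\[ g\ge g_0-\binom r2+u(j-1)-\binom u2\ge g_0+u(j-u)\ge g_0+\frac{uj}{2}. \]
This forces $u<4\sqrt n$. Consequently $u=s$ and $w(\cP)\le2^{-g_0-sj/2}$.

We also have $\cP=\cA$. Indeed, $Z\notin\cP$ because $Y\notin\cP$, while any other $(j+1)$-set in $\cP$ would give $s\ge j$. If $s=0$, then $r=0$ and $\cP=\binom Zj\setminus\{Y\}$ is one of our examples.

\medskip

Finally, fix $Z$ and $s\ge1$. At most $r+1\le s+1$ of the $j$-subsets of $Z$ are missing from $\cA$, so there are at most $n^{2s}$ choices for $\cA\cap\binom Zj$. Since $\cA$ is connected and $|\cA|\le n$, the other $s$ sets can be added one at a time, each close to a set already present, with at most $n^5$ choices at every step. The stacks with $s\ge1$ therefore have total weight at most
\[ \binom{n}{j+1}2^{-g_0}\sum_{s\ge1}\left(n^72^{-j/2}\right)^s=o\left(\binom{n}{j+1}2^{-g_0}\right). \qedhere \]
\end{proof}

\subsection{Proofs of the main theorems}

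\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is given by Proposition \ref{prop:lower}. For the upper bound, we associate two stacks with an ABM function $f$. The \emph{upper stack} is the $(k+1)$-stack of its false sets of size at least $k+1$. The \emph{lower stack} is the $(n-k+1)$-stack of false sets of $f^*$ of size at least $n-k+1$; these are the complements of the true sets of $f$ of size less than $k$. Call $f$ \emph{good} if all the components of both stacks are expanding.

If $n$ is even, then every $f$ is good by Lemma \ref{lem:shadows}(a). If $n$ is odd, we claim that at least one of $f$ and $f^*$ is good. The components of the lower stacks are expanding by the same lemma. Let $\cA$ and $\cB$ be the bases of the upper stacks of $f$ and $f^*$ respectively. If $X$ is a $k$-set with $[n]\setminus X\in\overline{\cB}$, then every $(k+1)$-superset of $X$ contains a true $k$-set of $f$, and so $X\notin\partial\cA$. Hence
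\[ |\overline{\cB}|\le N-|\partial\cA|\le N-|\clA|. \]
One of the two closures therefore has size at most $N/2$. The same is then true of the closure of each component of that base, and the claim follows from Lemma \ref{lem:shadows}(a). For either parity, $\ABM(n)$ is at most $c_n$ times the number of good functions.

\medskip

Apply Lemma \ref{lem:recover} to $f$ with $j=k+1$, and to $f^*$ with $j=n-k+1$. We find that $f$ is determined by its values on level $k$, together with the components of its upper and lower stacks that have holes. Suppose these components are prescribed to be $\cP_1,\dots,\cP_m$, where $m\ge0$ and each is marked as upper or lower.

The shadow of an upper component consists of false $k$-sets, and the complements of the sets in the shadow of a lower component are true $k$-sets. If any function has the prescribed components, then these $m$ families of $k$-sets are pairwise disjoint. There are thus at most $2^N\prod_{i}w(\cP_i)$ choices for the values on level $k$. Summing over all collections of connected expanding stacks with holes, and using $1+x\le e^x$, we obtain
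\[ \ABM(n)\le c_n2^N\exp\left(W_{k+1}+W_{n-k+1}\right). \]
By Proposition \ref{prop:holes}, the sum in the exponent is $(2+o(1))\omega_n$ when $n$ is even and $(1+o(1))\omega_n$ when $n$ is odd. In both cases the right-hand side equals $(c_n+(2+o(1))\omega_n)2^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Proposition \ref{prop:lower}, the canonical functions are ABM and number $(c_n-o(\omega_n))2^N$. By Theorem \ref{thm:main}, there are therefore $(2+o(1))\omega_n2^N$ non-canonical ABM functions, out of $(c_n+o(1))2^N$ in total.
\end{proof}

The proof also describes the typical exceptions: almost every non-canonical ABM function is one of the functions $f_{\chi,Y}$ from Section \ref{sec:lower}, or the dual of one.

\section{Concluding remarks and open problems} \label{sec:conclusion}

We have determined the first two terms in the asymptotics of $\ABM(n)$. Our argument requires $n$ to be very large, and we have not tried to optimize this. Since $\omega_n$ decays so quickly, it would be interesting to know how soon $c_n2^N$ becomes a good approximation.

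\medskip

For even $n$, our results show that a uniformly random labelling of the middle level almost always has exactly one ABM extension. Counting all extensions, including those of atypical labellings, required containers. One might hope for a direct injection that proves $\ABM(n)=O(2^N)$ without them.

\medskip

Finally, the definition of an ABM function makes sense in any finite poset. In the grid $[t]^n$, for instance, the canonical extension of a labelling of any level is again ABM. For which $t$ and $n$ do the canonical functions make up almost all of the ABM functions on $[t]^n$?

\appendix

\section{The container lemma} \label{app:containers}

Here we prove Lemma \ref{lem:containers}. The random sampling, the two greedy procedures and the final case distinction all follow Sapozhenko \cite{sap87}; see also Galvin's exposition \cite{galvin}. We include the details because our graph need not be regular, and because we count stacks rather than their bases.

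\begin{proof}[Proof of Lemma \ref{lem:containers}]
Let $\Gamma$ be the bipartite inclusion graph on $\binom{[n]}{j-1}\cup\binom{[n]}{j}$, and write $\Gamma(\cT)$ for the neighbourhood of a family $\cT$. Every $j$-set has degree $j$, and every $(j-1)$-set has degree $n-j+1\le j$.

For a connected expanding stack with base $\cA$ and shadow $\cG$ of size $g$, let $t=g-|\clA|$. Then $g/(2n)\le t\le g$. We fix $t$ and count the stacks with this value. Counting the edges between $\clA$ and $\cG$ gives
\[ \sum_{X\in\cG}\big(j-\deg_{\clA}(X)\big)=jt. \]
Hence at most $jt$ edges join $\cG$ to $j$-sets outside $\clA$. Call $X\in\cG$ \emph{heavy} if $\deg_{\clA}(X)\ge j/2$. The same identity shows that all but at most $2t$ members of $\cG$ are heavy.

We shall construct families $\cF$ and $\cS$, from a short list of possibilities, such that
\begin{equation} \label{eq:container}
\cF\subseteq\cG,\qquad \clA\subseteq\cS,\qquad |\cS|\le|\cF|+\frac{10t}{\sqrt n}.
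\end{equation}

\medskip

First, let $\cT_1$ contain each member of $\cG$ independently with probability $n^{-3/2}$. Put $\cT_2=\Gamma(\cT_1)\setminus\clA$ and $\cF_0=\partial(\Gamma(\cT_1)\setminus\cT_2)\subseteq\cG$. The expected sizes of $\cT_1$ and $\cT_2$ are at most $2t/\sqrt n$ and $t/\sqrt n$ respectively. For a heavy $X$, there are at least $j(j-1)/2\ge n^2/10$ sets $X'\in\cG$ with $X\cup X'\in\clA$, and $X\in\cF_0$ whenever one of them is in $\cT_1$. The expected number of heavy sets outside $\cF_0$ is thus at most $ge^{-\sqrt n/10}\le t/\sqrt n$. Fix an outcome in which these three quantities sum to at most $4t/\sqrt n$. In particular, $|\cG\setminus\cF_0|\le3t$.

Next, start with $\cF_1=\cF_0$. While some $Y\in\clA$ has more than $\sqrt n$ neighbours outside $\cF_1$, add all its neighbours to $\cF_1$. The family $\cT_3$ of sets $Y$ chosen in this way has size at most $3t/\sqrt n$. When the process ends, let $\cS_0$ be the family of all $j$-sets with at most $\sqrt n$ neighbours outside $\cF_1$. Then $\clA\subseteq\cS_0$. Each member of $\cS_0\setminus\clA$ sends at least $j-\sqrt n$ edges to $\cG$, so $|\cS_0\setminus\clA|\le2t$.

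Finally, start with $\cS=\cS_0$. While some $(j-1)$-set $X\notin\cG$ has more than $\sqrt n$ neighbours in $\cS$, delete all its neighbours from $\cS$. No member of $\clA$ is ever deleted, so the family $\cT_4$ of sets $X$ chosen in this way has size at most $2t/\sqrt n$. When the process ends, let $\cF$ consist of $\cF_1$ and all $(j-1)$-sets with more than $\sqrt n$ neighbours in $\cS$.

The two inclusions in \eqref{eq:container} hold by construction. For the inequality, we count the edges leaving $\cS$. At most $j|\cF|$ of them end in $\cF$. Of the others, at most $\sqrt n\,|\cG\setminus\cF|$ start in $\clA$, and at most $\sqrt n\,|\cS\setminus\clA|$ start outside $\clA$. Thus $j|\cS|\le j|\cF|+5t\sqrt n$, as required.

\medskip

The pair $(\cF,\cS)$ is determined by the four disjoint families $\cT_1,\dots,\cT_4$, whose union $\cT$ has size at most $9t/\sqrt n$. Every member of $\cT$ is within distance $3$ of $\cA$ in $\Gamma$. Every member of $\cA$ has a neighbour in $\cF_1$, and so is within distance $3$ of $\cT$. Close sets are at distance at most $4$, and $\cA$ is connected under closeness. It follows that $\cT$ is connected in the tenth power of $\Gamma$, a graph of maximum degree at most $n^{11}$. As $t\ge n^5/2$, the number of possible pairs $(\cF,\cS)$ is at most
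\[ 2^n\sum_{a\le9t/\sqrt n}(4en^{11})^a=2^{O(t\log n/\sqrt n)}. \]

We now fix $(\cF,\cS)$ and count the stacks that give rise to it. Let $\theta=t/n^{1/4}$. If $|\cF|\le g-\theta$, then, since the base lies in $\cS$, our hypothesis and \eqref{eq:container} bound the number of stacks by
\[ 2^{(1+n^{-3})|\cS|}\le2^{g-\theta+O(t/\sqrt n)}. \]
If instead $|\cF|>g-\theta$, then $\cG\setminus\cF$ is a subfamily of $\partial\cS$ of size less than $\theta$. Since $|\partial\cS|\le2ng\le n^3\theta$, there are at most $(en^3)^\theta$ choices for $\cG$. The family $\cG$ determines $\clA$, which has size $g-t$ and contains the base. By our hypothesis, the number of stacks in this case is at most
\[ (en^3)^\theta\,2^{(1+n^{-3})(g-t)}\le2^{g-t/2}. \]

Summing over the pairs $(\cF,\cS)$, we find at most $2^{g-\theta/2}$ stacks for each $t$. We have $\theta/2\ge g/(4n^{5/4})$, and there are at most $g$ values of $t$. The total is therefore at most $2^{g-g/n^2}$.
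\end{proof}

\end{document}
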